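\documentclass{amsart}
\usepackage{amssymb,a4wide}

\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Ra}{\Rightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Invariance of dimension and domain for Darboux maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A map, not assumed to be continuous, is Darboux if it sends connected sets to connected sets. For a metrizable compactum $X$ and an $n$-manifold $Y$ we prove that
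\begin{itemize}
\item if $\dim X<n$, then $X$ admits a Darboux injection into $Y$;
\item if $\dim X=n$, then every finite-to-one Darboux map $X\to Y$ embeds some $n$-cell of $X$;
\item if $\dim X>n$, then there is no finite-to-one Darboux map $X\to Y$.
\end{itemize}
Thus for Darboux injections the Menger--N\"obeling bound $2m+1$ drops to $m+1$, while every Darboux bijection of $\IR^n$ is an open embedding on a dense open set. We also decide when all Darboux injections are continuous for homogeneous continua mapped to manifolds and for compact polyhedra mapped to surfaces. In the second case the answer is governed by collapsibility.
\end{abstract}
\maketitle

\section{Introduction}

A map $f:X\to Y$ is called {\em Darboux} if $f(C)$ is connected whenever $C\subset X$ is connected. Interest in injective maps of this kind comes from a question of Willie Wong \cite{Wong}.

\begin{problem}[Wong]\label{p:W}
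Must a Darboux bijection of $\IR^n$ onto itself be a homeomorphism?
\end{problem}

By results of Tanaka \cite{Tan} and of Pervin and Levine \cite{PL}, it is one if its inverse is also Darboux. I.~Banakh and T.~Banakh \cite{BB} proposed a wider question and answered it for some manifolds of low dimension.

\begin{problem}[Banakh--Banakh]\label{p:BB}
For which spaces $X,Y$ are all Darboux injections $X\to Y$ continuous?
\end{problem}

\begin{theorem}[Banakh--Banakh]\label{t:BB}
A Darboux injection is continuous if it maps a metrizable continuum to a $1$-manifold, a closed surface to a surface, or a rational homology $3$-sphere to a $3$-manifold.
\end{theorem}

They deduced that a Darboux injection between manifolds cannot lower the dimension if the target has dimension at most $3$.

In this paper the domain is an arbitrary compactum. We determine what remains, for Darboux maps, of three classical results: the invariance of dimension, the invariance of domain, and the Menger--N\"obeling embedding theorem.

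From now on all spaces are separable and metrizable, maps need not be continuous, and $\cc=|\IR|$. We use the following terms:
\begin{itemize}
\item a {\em compactum} is a compact space and a {\em continuum} is a connected compactum;
\item a space is {\em nondegenerate} if it has more than one point;
\item an {\em $n$-manifold}, where $n\ge1$, is a non-empty space locally homeomorphic to $\IR^n$;
\item an {\em $n$-cell} is a space homeomorphic to $[0,1]^n$.
\end{itemize}
Thus our manifolds have no boundary. Little is lost for targets, because a manifold with boundary and its interior embed into each other.

Our main result is the following trichotomy.

\begin{theorem}\label{t:main}
Let $X$ be a compactum and $Y$ an $n$-manifold.
\begin{enumerate}
\item If $\dim X<n$, then there is a Darboux injection $X\to Y$. It can be chosen discontinuous at every point of every nondegenerate continuum in $X$.
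\item If $\dim X=n$, then every finite-to-one Darboux map $f:X\to Y$ is a topological embedding on some $n$-cell in $X$. If $f$ is injective and $X$ is locally connected, then $f$ is an open embedding on an open set $U\subset X$ with $\dim(X\setminus U)<n$.
\item If $\dim X>n$, then there is no finite-to-one Darboux map $X\to Y$.
\end{enumerate}
\end{theorem}

Statements (3), (1) and (2) are proved in Sections~\ref{s:sep}, \ref{s:rich} and \ref{s:sec}, respectively. Statement (2) leads to an invariance of domain without any continuity hypothesis (see Corollaries~\ref{c:dense} and \ref{c:nocomp}).

\begin{corollary}\label{c:domain}
Let $f:X\to Y$ be a finite-to-one Darboux map between $n$-manifolds. The open set $U$ of points at which $f$ is a local homeomorphism is dense in $X$. If $f$ is injective, then no connected component of $X\setminus U$ is compact.
\end{corollary}

So, in every dimension, the conclusion asked for in Problem~\ref{p:W} holds outside a closed nowhere dense set all of whose components are unbounded.

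Statements (1) and (3) do not depend on the manifold structure of $Y$. Proposition~\ref{p:dim}, Lemma~\ref{l:rich} and Theorem~\ref{t:rich} give the following.

\begin{corollary}\label{c:dimension}
For any compacta $X$ and $Y$,
$$\dim X<\dim Y\ \Ra\ \text{there is a Darboux injection }X\to Y\ \Ra\ \dim X\le\dim Y.$$
Every space of dimension $\le m$ admits a Darboux injection into $\IR^{m+1}$, which can be chosen bijective if the space has cardinality $\cc$. In particular, for $m,n\ge1$ a Darboux bijection $\IR^m\to\IR^n$ exists if and only if $m\le n$.
\end{corollary}

Statement (2) does depend on it. The Sierpi\'nski carpet, the Menger curve and the pseudo-arc have nowhere continuous Darboux self-bijections (Corollary~\ref{c:carpet}).

For Problem~\ref{p:BB} we obtain the next theorem. Its proof is completed in Section~\ref{s:poly}.

\begin{theorem}\label{t:answer}
Let $X$ be an infinite compactum and $Y$ a connected $n$-manifold with $n\ge2$. All Darboux injections $X\to Y$ are continuous if and only if either $X$ is homeomorphic to $Y$ or there is no such injection. Moreover, the following statements hold.
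\begin{enumerate}
\item If $X$ is a homogeneous continuum, or if $X$ contains no $n$-cell, then a discontinuous Darboux injection $X\to Y$ exists exactly when $\dim X<n$.
\item If the \v Cech cohomology group $\check H^n(X;G)$ is non-trivial for some abelian group $G$, then every Darboux injection $X\to Y$ is a homeomorphism.
\item If $n=2$ and $X$ is a finite simplicial complex, then a discontinuous Darboux injection $X\to Y$ exists exactly when $\dim X\le 2$ and $X$ collapses onto a subcomplex of dimension $\le1$.
\end{enumerate}
\end{theorem}

For instance, the cone over any finite graph admits a Darboux injection into the plane, whereas the contractible dunce hat \cite{Zee} admits none into any surface. Statement (2) applies in particular to closed manifolds, including the $3$-torus and the $4$-sphere asked about in \cite{BB}.

Two tools come from \cite{BB}: finding closed separators in preimages of separators, and testing the inverse map on spheres through a convergent sequence. Making a set connected by forcing it to meet all closed separators is a classical transfinite device, see for example Jones \cite{Jones}. Our Definition~\ref{d:rich} is a variant of Steinke's separation dimension \cite{Ste}. The oscillating maps of Section~\ref{s:poly} are modelled on the $\sin\frac1x$-curve. For other restrictions that connectedness imposes on maps of several variables, see \cite{CW} and \cite{JvM}.

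This paper does not decide Problem~\ref{p:W} itself. It also does not characterize all $n$-dimensional compacta that admit a Darboux injection into $\IR^n$. For polyhedra, collapsing onto a lower dimension is sufficient for every $n\ge2$ (Theorem~\ref{t:collapse}), but we prove necessity only for $n=2$. Melikhov and Zaj\c ac \cite{MZ} showed that such a collapse characterizes the $n$-polyhedra which PL embed in a product of $n$ trees. We leave two questions.

\begin{problem}
Let $n\ge3$. If a compact $n$-polyhedron admits a Darboux injection into $\IR^n$, does it collapse onto an $(n-1)$-polyhedron?
\end{problem}

\begin{problem}
Does every $m$-dimensional compactum admit a Borel Darboux injection into $\IR^{m+1}$?
\end{problem}

\section{Separators and spheres}\label{s:sep}

This section collects the tools used later and proves Theorem~\ref{t:main}(3). A {\em closed separator} of a space $K$ is a closed set $L\subset K$ such that $K\setminus L$ is disconnected. The second part of the next lemma is essentially \cite[Lemma 3.6]{BB}.

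\begin{lemma}\label{l:sep}
Every disconnected subset of a space $K$ is disjoint from some closed separator of $K$. Consequently, if $f:K\to Y$ is Darboux, $S\subset Y$, and $f(K)\setminus S$ is disconnected, then $f^{-1}(S)$ contains a closed separator of $K$.
\end{lemma}

\begin{proof}
Write the disconnected set as $A_1\cup A_2$, where $A_1,A_2$ are non-empty and neither meets the closure of the other. The set $\{x\in K:d(x,A_1)=d(x,A_2)\}$ is the required separator. For the second part, apply the first to $K\setminus f^{-1}(S)$, which is disconnected because its image is.
\end{proof}

\begin{lemma}\label{l:closure}
If $f:X\to Y$ is Darboux and $C\subset X$ is connected, then $f(\overline C)\subset\overline{f(C)}$.
\end{lemma}

\begin{proof}
For $x\in\overline C$ the set $C\cup\{x\}$ is connected, and hence so is $f(C)\cup\{f(x)\}$.
\end{proof}

We use the Cantor manifold theorem in the following form, see \cite[Theorem VI 8]{HW}. The proof given there starts from a non-extendable continuous map of a closed subset to $S^{n-1}$, so it also covers infinite-dimensional compacta.

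\begin{theorem}[Hurewicz--Menger--Tumarkin]\label{t:CM}
Every compactum of dimension $\ge n\ge1$ contains a nondegenerate continuum all of whose closed separators have dimension $\ge n-1$.
\end{theorem}

The next proposition implies Theorem~\ref{t:main}(3).

\begin{proposition}\label{p:dim}
If a compactum $X$ admits a finite-to-one Darboux map $f$ to a space $Y$, then $\dim X\le\dim Y$.
\end{proposition}

\begin{proof}
We show by induction on $n\ge-1$ that $\dim Y\le n$ implies $\dim X\le n$. For $n=-1$ both spaces are empty. Let $n\ge0$ and suppose that $\dim X>n$. Choose a nondegenerate continuum $K\subset X$ whose closed separators have dimension $\ge n$. The set $f(K)$ contains two distinct points, and they are separated in $Y$ by a closed set $S$ with $\dim S\le n-1$. By Lemma~\ref{l:sep}, the continuum $K$ has a closed separator $L\subset f^{-1}(S)$. The inductive hypothesis gives $\dim L\le n-1$, a contradiction.
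\end{proof}

Our separators in manifolds will be radial graphs. Let $Y$ be an $n$-manifold with $n\ge2$, let $O\subset Y$ be an open set identified with $\IR^n$, and let $D\subset O$ be countable. Choose a point $c\in O\setminus D$ lying on no line through two points of $D$, and call it a {\em center for} $D$. The radial projection $\pi(z)=(z-c)/\|z-c\|$ is then injective on $D$. For a continuous function $r:S^{n-1}\to(0,\infty)$ put
$$B_r=\{c+tu:u\in S^{n-1},\ 0\le t<r(u)\}\quad\text{and}\quad S_r=\{c+r(u)u:u\in S^{n-1}\}.$$
The set $B_r$ is open and has compact closure. Its boundary in $Y$ is the topological $(n-1)$-sphere $S_r$. For a compact set $T\subset D$, the formula $r_T(\pi(z))=\|z-c\|$ defines a continuous function $r_T$ on the compact set $\pi(T)$. We have $T\subset S_r$ whenever $r$ extends $r_T$.

\begin{lemma}\label{l:sphere}
Let $Y$ be a connected $n$-manifold with $n\ge2$. Let $E\subset Y$ be uncountable, let $y_k\to y$ in $Y$, and let $F\subset Y\setminus\{y\}$ be finite. There is an open set $B\subset Y$ with compact closure such that
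\begin{enumerate}
\item the boundary $S$ of $B$ is homeomorphic to $S^{n-1}$ and misses $F$;
\item $S$ contains $y$ and all but finitely many $y_k$;
\item $E$ meets both $B$ and $Y\setminus\overline B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pick distinct points $a,b\in E$ outside $F\cup\{y\}\cup\{y_k:k\in\IN\}$. The connected manifold $Y\setminus(F\cup\{b\})$ has an open subset $O\cong\IR^n$ containing both $a$ and $y$. The set $T=\{y\}\cup\{y_k:y_k\in O\}$ is compact. Choose a center $c$ for $T\cup\{a\}$, and extend $r_T$ to a positive continuous function $r$ with $r(\pi(a))>\|a-c\|$. Then $B=B_r$ is as required.
\end{proof}

A {\em ball} in a manifold will mean an open round ball of finite radius in an open subset identified with $\IR^n$.

\begin{lemma}\label{l:inverse}
Let $f:X\to Y$ be a Darboux injection into an $n$-manifold. Let $W\subset f(X)$ be an open subset of $Y$ on which $g=f^{-1}$ is continuous.
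\begin{enumerate}
\item For every ball $B$ with $\overline B\subset W$, the set $g(B)$ is a component of the open set $X\setminus g(\partial B)$.
\item If $n\ge2$ and $W$ is connected, then $g{\restriction}W$ is a topological embedding.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $g(B)$ is connected and $g(\partial B)$ is compact. If a connected set $C\subset X\setminus g(\partial B)$ meets $g(B)$, then the connected set $f(C)$ meets $B$ and misses $\partial B$. Hence $C\subset g(B)$.

(2) Let $y\in W$ and let $B\ni y$ be a ball with $\overline B\subset W$. The set $W\setminus B$ is connected, and so is $g(W\setminus B)$. By Lemma~\ref{l:closure}, the point $g(y)$ is not in the closure of $g(W\setminus B)$. So $g(B)$ is a neighborhood of $g(y)$ in $g(W)$.
\end{proof}

\section{Darboux injections into rich spaces}\label{s:rich}

Here we prove Theorem~\ref{t:main}(1) and characterize the spaces that receive Darboux injections from all $n$-dimensional spaces.

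\begin{definition}\label{d:rich}
A space $M$ is called
\begin{itemize}
\item {\em $0$-rich} if $|M|=\cc$;
\item {\em $(n+1)$-rich} if $M$ is connected and nondegenerate, and every closed separator of $M$ contains a closed $n$-rich subspace.
\end{itemize}
\end{definition}

A nondegenerate connected space has cardinality $\cc$. By induction, every $(n+1)$-rich space is therefore $n$-rich.

\begin{lemma}\label{l:rich}
\begin{enumerate}
\item Every compactum of dimension $>n$ contains an $n$-rich continuum.
\item Every connected manifold of dimension $>n$ is $n$-rich.
\item For every $n\ge0$ there is an $n$-rich compactum of dimension $\le n$.
\item The Sierpi\'nski carpet, the Menger curve, and every nondegenerate indecomposable continuum are $1$-rich.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This follows from Theorem~\ref{t:CM} by induction on $n$.

(2) The case $n=0$ is clear. Let $n\ge1$. A closed separator of the manifold has dimension $\ge n$ \cite[Chapter IV]{HW}. By the countable sum theorem it contains a compactum of dimension $\ge n$, to which (1) applies.

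(4) It suffices to check that closed separators are uncountable. A countable closed separator of a Peano continuum contains an irreducible closed separator between two points. Any isolated point of the latter is a local cut point, and the carpet and the Menger curve have no such points. A nondegenerate indecomposable continuum has uncountably many disjoint composants \cite[Chapter XI]{Nad}. Each of them is dense and connected, so each meets every closed separator.

(3) For $n=0$ take the Cantor set. By (4), Theorem~\ref{t:CM} and induction, a hereditarily indecomposable compactum of dimension $\ge n\ge1$ contains an $n$-rich continuum. Bing \cite{Bing} constructed hereditarily indecomposable continua of every dimension $n\ge1$.
\end{proof}

\begin{theorem}\label{t:rich}
Let $X$ be a space with $\dim X\le n$ and let $Y$ be an $n$-rich space. There is a Darboux injection $f:X\to Y$ that is discontinuous at every point of every nondegenerate continuum in $X$. If $|X|=\cc$, then $f$ can be chosen bijective.
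\end{theorem}

\begin{proof}
The space $X$ embeds in a compactum of dimension $\le n$ \cite[Chapter V]{HW}. By a theorem of Hurewicz \cite{Hur}, such a compactum has a continuous map to $\IR^n$ with zero-dimensional fibers. So there is a continuous map $p=(p_1,\dots,p_n):X\to\IR^n$ that is non-constant on every nondegenerate connected set.

Split $\IR$ into $n+1$ disjoint sets, each a union of $\cc$ cosets of $\IQ$. For every $x\in X$, one of these sets contains no coordinate of $p(x)$. So we can choose one of them, say $R$, such that the set
$$X_0=\{x\in X:p_i(x)\notin R\text{ for all }i\le n\}$$
has cardinality $\cc$ if $X$ has.

By induction on $k\le n$ we assign to each $s\in\IR^k$ a closed $(n-k)$-rich set $M_s\subset Y$. For the empty sequence put $M_\emptyset=Y$. Suppose that $k<n$ and $M_s$ is defined. Let $\F_s$ be the family of all closed $(n-k-1)$-rich subsets of $M_s$. It contains $M_s$ and has cardinality $\le\cc$. Using the cosets contained in $R$, choose sets $M_{(s,t)}\in\F_s$, for $t\in\IR$, so that
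\begin{itemize}
\item[(a)] $M_{(s,t)}=M_s$ for all $t\notin R$;
\item[(b)] for every $F\in\F_s$ the set $\{t\in\IR:M_{(s,t)}=F\}$ is dense in $\IR$.
\end{itemize}

Each set $M_{p(x)}$ has cardinality $\cc$, and $|X|\le\cc$. By transfinite recursion we can choose an injection $f:X\to Y$ with
$$f(x)\in M_{p(x)}\quad\text{for all }x\in X.$$
If $|X|=\cc$, we make $f$ surjective as follows. Enumerate $X=\{x_\xi\}_{\xi<\cc}$ and $Y=\{y_\xi\}_{\xi<\cc}$. At step $\xi$, give $x_\xi$ an unused value in $M_{p(x_\xi)}$ if it has no value yet. Then, if $y_\xi$ is unused, assign it to a point of $X_0$ that has no value yet. This is possible because fewer than $\cc$ values have been assigned, and because $M_{p(x)}=Y$ for $x\in X_0$ by (a).

Let $C\subset X$ be connected and nondegenerate. Take the largest $k\ge0$ such that $p_1,\dots,p_k$ are constant on $C$, and let $s\in\IR^k$ be the sequence of their values. Then $k<n$, $f(C)\subset M_s$, and $p_{k+1}(C)$ is a nondegenerate interval. By (b), the set $f(C)$ meets every member of $\F_s$. Hence it meets every closed separator of $M_s$. By Lemma~\ref{l:sep} it is connected. Thus $f$ is Darboux.

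Every non-empty open subset of $M_s$ contains a closed separator of $M_s$, namely a small metric sphere. So $f(C)$ is dense in $M_s$. In particular, $M_{p(x)}\subset\overline{f(C)}$ for every $x\in C$. A point $x$ of a nondegenerate continuum lies in arbitrarily small nondegenerate continua $C$. Their images have diameter at least $\operatorname{diam}M_{p(x)}>0$, so $f$ is discontinuous at $x$.
\end{proof}

Theorem~\ref{t:main}(1) follows from Theorem~\ref{t:rich} and Lemma~\ref{l:rich}(2). The richness hypothesis cannot be weakened.

\begin{corollary}
For a space $Y$ and $n\ge0$ the following conditions are equivalent:
\begin{enumerate}
\item every space of dimension $\le n$ admits a Darboux injection into $Y$;
\item every compactum of dimension $\le n$ admits a Darboux injection into $Y$;
\item $Y$ contains an $n$-rich subspace.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{t:rich} gives $(3)\Ra(1)$, and $(1)\Ra(2)$ is clear. By Lemma~\ref{l:rich}(3), for $(2)\Ra(3)$ it is enough to prove the following: if $K$ is $n$-rich and $f:K\to Y$ is a Darboux injection, then $\overline{f(K)}$ is $n$-rich.

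This is obvious for $n=0$. Let $n\ge1$ and let $S$ be a closed separator of the nondegenerate connected set $\overline{f(K)}$. By density, $f(K)\setminus S$ is disconnected. By Lemma~\ref{l:sep}, the preimage $f^{-1}(S)$ contains an $(n-1)$-rich set $K'$. By induction, the set $\overline{f(K')}\subset S$ is $(n-1)$-rich.
\end{proof}

Taking $X=Y$ and $n=1$ in Theorem~\ref{t:rich}, we see that the analogue of Problem~\ref{p:W} has a negative answer for several familiar curves.

\begin{corollary}\label{c:carpet}
The Sierpi\'nski carpet, the Menger curve and the pseudo-arc admit nowhere continuous Darboux self-bijections.
\end{corollary}

\section{Sections of Darboux maps into manifolds}\label{s:sec}

A {\em section} of a map $f:X\to Y$ over a set $T\subset Y$ is a {\em continuous} map $s:T\to X$ such that $f(s(y))=y$ for all $y\in T$. Theorem~\ref{t:main}(2) will be derived from the following result.

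\begin{theorem}\label{t:section}
Let $X$ be a compactum with $\dim X\ge n$ and let $Y$ be an $n$-manifold. Every finite-to-one Darboux map $f:X\to Y$ has a section over some non-empty open subset of $Y$.
\end{theorem}

The proof is by induction on $n$ and rests on two lemmas.

\begin{lemma}\label{l:one}
Theorem~\ref{t:section} holds for $n=1$.
\end{lemma}

\begin{proof}
We may assume that $X$ is a nondegenerate continuum. We first show that $f$ is continuous. Otherwise there are a sequence $x_j\to x$ and a ball $B\ni f(x)$ with $f(x_j)\notin\overline B$ for all $j$. The set $F=f^{-1}(\partial B)$ is finite, and it is non-empty because $f(X)$ is connected. Let $C_j$ be the component of $x_j$ in $X\setminus F$. Then $f(C_j)$ misses $B$. By the Boundary Bumping Theorem \cite[Chapter V]{Nad}, the closure of $C_j$ meets $F$. Passing to a subsequence, we may assume that one point $z\in F$ lies in all these closures. The set $C=\{z\}\cup\bigcup_jC_j$ is connected, $x\in\overline C$, and $f(C)\cap B=\emptyset$. This contradicts Lemma~\ref{l:closure}.

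Every $x\in X$ has arbitrarily small open neighborhoods $N$ whose boundary misses the finite set $f^{-1}(f(x))$. If $B\ni f(x)$ is a ball with $\overline B\cap f(\partial N)=\emptyset$, then $N\cap f^{-1}(B)$ has finite boundary. A continuum with a base of sets with finite boundaries is locally connected, and so it contains an arc \cite[Chapters VIII and X]{Nad}. Restricting $f$ to a short arc, we obtain a continuous finite-to-one function $\varphi:[0,1]\to\IR$. It remains to find a nondegenerate interval on which $\varphi$ is injective.

Suppose there is none. Then every nondegenerate interval contains points $a<c<b$ with $\varphi(a)=\varphi(b)\ne\varphi(c)$. Pick $u\in(a,c)$ with $\varphi(u)$ strictly between $\varphi(a)$ and $\varphi(c)$. Then $J=[c,b]$ and a small closed interval $I\subset(a,c)$ around $u$ satisfy $\varphi(I)\subset\varphi(J)$. Repeating this inside $I$, we get closed intervals $I_1\supset I_2\supset\cdots$ and pairwise disjoint intervals $J_k$ with $\varphi(I_k)\subset\varphi(J_k)$. The value of $\varphi$ at a point of $\bigcap_kI_k$ is attained in every $J_k$, a contradiction.
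\end{proof}

The second lemma does not involve the Darboux property.

\begin{lemma}\label{l:select}
Let $f:X\to Y$ be a finite-to-one map to a manifold, and let $O\subset Y$ be open and non-empty. If $f$ has a section over every countable compact subset of $O$, then $f$ has a section over some non-empty open subset of $O$.
\end{lemma}

\begin{proof}
For $y\in O$, let $\Phi(y)$ be the set of points $x\in f^{-1}(y)$ with the following property: over every countable compact set $T$ with $y\in T\subset O$ there is a section $s$ with $s(y)=x$.

For each of the finitely many points of $f^{-1}(y)\setminus\Phi(y)$, choose a set $T$ witnessing the failure of this property. Let $T_y$ be the union of $\{y\}$ and these sets. Then $T_y$ is a countable compactum and
\begin{equation}\label{e:T}
s(y)\in\Phi(y)\quad\text{for every section $s$ over $T_y$.}
\end{equation}
In particular $\Phi(y)\ne\emptyset$. A section over a closed-and-open subset of $T_y$ extends to $T_y$, because there is a section over its complement in $T_y$. So \eqref{e:T} remains true if $T_y$ is replaced by any closed-and-open neighborhood of $y$ in $T_y$. Since $T_y$ is zero-dimensional, it can be chosen of arbitrarily small diameter.

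We claim that $\Phi$ is lower semicontinuous:
\begin{equation}\label{e:lsc}
\text{if $y_k\to y$ in $O$ and $x\in\Phi(y)$, then $x_k\to x$ for some points $x_k\in\Phi(y_k)$.}
\end{equation}
Indeed, choose the sets $T_{y_k}$ with diameters tending to $0$. Then $T=\{y\}\cup\bigcup_kT_{y_k}$ is a countable compact subset of $O$. Take a section $s$ over $T$ with $s(y)=x$. By \eqref{e:T}, the points $x_k=s(y_k)$ are as required.

By \eqref{e:lsc}, the sets $\{y\in O:|\Phi(y)|\le m\}$ are closed in $O$. By the Baire Theorem, $|\Phi|$ is bounded on some non-empty open set. Its maximum $m$ on that set is attained on a non-empty open set $O'$. Fix $y_0\in O'$ and disjoint open neighborhoods $N_1,\dots,N_m$ of the points of $\Phi(y_0)$. By \eqref{e:lsc}, for all $y$ in an open neighborhood $O''\subset O'$ of $y_0$, the set $\Phi(y)$ meets each $N_i$. So it meets $N_1$ in exactly one point $s(y)$. One more application of \eqref{e:lsc} shows that $s$ is continuous on $O''$.
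\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:section}]
By Lemma~\ref{l:one}, we may assume that $n\ge2$ and that the theorem holds for $n-1$. By Theorem~\ref{t:CM}, we may also assume that $X$ is a nondegenerate continuum whose closed separators have dimension $\ge n-1$. Suppose that $f$ has no section over a non-empty open set. We shall construct a sphere that separates $f(X)$ and has the same defect.

Choose distinct points $a,b\in f(X)$ and an open set $O\cong\IR^n$ in $Y$ that contains $a$ but not $b$. Fix a countable base of non-empty open subsets of $O$. By Lemma~\ref{l:select}, in each basic set we can choose a countable compactum over which $f$ has no section. Call the chosen compacta {\em obstacles}. Their union $D$ is countable. Fix a center $c$ for $D$ and use the notation of Section~\ref{s:sep}.

Let $\{V_i\}_{i\ge1}$ be a base of non-empty open subsets of $S^{n-1}$. Starting from the constant function $r_0=\|a-c\|+2$, we construct continuous functions $r_i$ on $S^{n-1}$ and obstacles $T_i$ such that
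$$\|r_i-r_{i-1}\|_\infty\le2^{-i},\qquad\pi(T_i)\subset V_i,\qquad T_1\cup\dots\cup T_i\subset S_{r_i}.$$
Suppose that $r_{i-1}$ and $T_1,\dots,T_{i-1}$ have been constructed. The set $E=\bigcup_{j<i}\pi(T_j)$ is countable and compact. Since $n\ge2$, the open set
$$\{c+tu:u\in V_i\setminus E,\ |t-r_{i-1}(u)|<2^{-i}\}$$
is non-empty. Let $T_i$ be an obstacle contained in it. By the Tietze Theorem there is a continuous function $\delta:S^{n-1}\to[-2^{-i},2^{-i}]$ that vanishes on $E$ and equals $r_{T_i}-r_{i-1}$ on $\pi(T_i)$. Put $r_i=r_{i-1}+\delta$.

The functions $r_i$ converge uniformly to a continuous function $r\ge\|a-c\|+1$, and $S_r$ contains every $T_i$. Hence every non-empty open subset of $S_r$ contains an obstacle.

Since $a\in B_r$ and $b\notin\overline{B_r}$, the set $f(X)\setminus S_r$ is disconnected. By Lemma~\ref{l:sep}, the continuum $X$ has a closed separator $L\subset f^{-1}(S_r)$. We have $\dim L\ge n-1$, so the inductive hypothesis applies to $f{\restriction}L:L\to S_r$. It gives a section over a non-empty open subset of $S_r$, and hence over an obstacle. This is a contradiction.
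\end{proof}

A section is injective, so it embeds every $n$-cell contained in its domain, and $f$ inverts this embedding. This proves the first assertion of Theorem~\ref{t:main}(2). The second is the next corollary.

\begin{corollary}
Let $f$ be a Darboux injection of a locally connected compactum $X$ into an $n$-manifold $Y$. Then $f$ is an open embedding on an open set $U\subset X$ with $\dim(X\setminus U)<n$.
\end{corollary}

\begin{proof}
Let $W$ be the union of all open subsets of $Y$ on which $f^{-1}$ is defined and continuous, and put $U=f^{-1}(W)$. Components of open subsets of $X$ are open. By Lemma~\ref{l:inverse}(1), the map $f^{-1}:W\to X$ is therefore open. So $U$ is open and $f:U\to W$ is a homeomorphism. The restriction of $f$ to the compactum $X\setminus U$ has no section over a non-empty open set, since such a set would lie in $W$. By Theorem~\ref{t:section}, $\dim(X\setminus U)<n$.
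\end{proof}

\begin{corollary}\label{c:dense}
A finite-to-one Darboux map $f:X\to Y$ between $n$-manifolds is a local homeomorphism on a dense open set.
\end{corollary}

\begin{proof}
For any $n$-cell $K\subset X$, Theorem~\ref{t:section} gives a section $s:O\to K$ over a non-empty open set $O$. By Brouwer's invariance of domain, $s$ is an open embedding into $X$. On $s(O)$ the map $f$ coincides with $s^{-1}$.
\end{proof}

\begin{remark}
In Corollary~\ref{c:dense} it is not enough to assume that the fibers contain no nondegenerate connected sets. Let $M$ be an $n$-rich compactum of dimension $\le n$. Let $f:\IR^n\to M$ be the map built in Theorem~\ref{t:rich}, and let $q:M\to\IR^n$ be a continuous map with zero-dimensional fibers. Then $q\circ f$ is Darboux and non-constant on every nondegenerate connected set. For every neighborhood $N$ of a point $x$, the closure of $f(N)$ contains the nondegenerate continuum $M_{(p_1(x),\dots,p_{n-1}(x))}$. So $q\circ f$ is nowhere continuous.
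\end{remark}

\section{Darboux injections of cycles and homogeneous continua}\label{s:cycles}

In this section we treat two classes of compacta for which there is no exceptional set at all. The first theorem gives Theorem~\ref{t:answer}(2).

\begin{theorem}\label{t:cycle}
Let $X$ be a compactum with $\check H^n(X;G)\ne0$ for some abelian group $G$, and let $Y$ be a connected $n$-manifold. Every Darboux injection $f:X\to Y$ is a homeomorphism onto $Y$.
\end{theorem}

\begin{proof}
Fix a non-zero class $e\in\check H^n(X;G)$. By the continuity of \v Cech cohomology and Zorn's Lemma, there is a minimal closed set $K\subset X$ with $e{\restriction}K\ne0$. Since $n\ge1$, the set $K$ is a nondegenerate continuum. We argue by induction on $n$.

If $n=1$, then $f{\restriction}K$ is an embedding by Theorem~\ref{t:BB}. Its image is not an arc, so $Y$ is a circle and $f(K)=Y$. By injectivity, $X=K$.

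Let $n\ge2$. If $L$ is a closed separator of $K$, then $K=K_1\cup K_2$ for proper closed subsets with $K_1\cap K_2=L$. The class $e$ vanishes on $K_1$ and $K_2$. So the Mayer--Vietoris sequence
$$\check H^{n-1}(L;G)\to\check H^n(K;G)\to\check H^n(K_1;G)\oplus\check H^n(K_2;G)$$
shows that $\check H^{n-1}(L;G)\ne0$.

Take any convergent sequence $y_k\to y$ in $Y$. Let $S$ be the sphere given by Lemma~\ref{l:sphere} for $E=f(K)$ and $F=\emptyset$. By Lemma~\ref{l:sep}, the continuum $K$ has a closed separator $L\subset f^{-1}(S)$. By induction, $f{\restriction}L$ is a homeomorphism onto $S$. Thus $y\in f(K)$ and $f^{-1}(y_k)\to f^{-1}(y)$. It follows that $f$ is surjective and $f^{-1}$ is continuous. By Lemma~\ref{l:inverse}(2), $f$ is a homeomorphism.
\end{proof}

We can now finish the proof of Corollary~\ref{c:domain}.

\begin{corollary}\label{c:nocomp}
Let $f:X\to Y$ be a Darboux injection between $n$-manifolds, and let $\Sigma$ be the closed set of points at which $f$ is not a local homeomorphism. Then $\Sigma$ has no compact component.
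\end{corollary}

\begin{proof}
For $n=1$ the set $\Sigma$ is empty by Theorem~\ref{t:BB}. Let $n\ge2$ and suppose that $\Sigma$ has a compact component. Since $\Sigma$ is locally compact, this component lies in a compact relatively open subset $\Sigma_0$ of $\Sigma$. Choose an open set $W_0\supset\Sigma_0$ with compact closure such that $\overline{W_0}\cap\Sigma=\Sigma_0$. Let $W$ be a component of $W_0$ that meets $\Sigma_0$. Its boundary $\partial W$ misses $\Sigma$, so $f(\partial W)$ is compact. Let $Y'$ be the component of $Y\setminus f(\partial W)$ containing the connected set $f(W)$.

Given a convergent sequence $y_k\to y$ in $Y'$, apply Lemma~\ref{l:sphere} to the manifold $Y'$ with $E=f(W)$ and $F=\emptyset$. The resulting sphere $S$ is the boundary of $B$ also in $Y$. By Lemma~\ref{l:sep}, the compactum $\overline W$ has a closed separator $L\subset f^{-1}(S)$. This separator misses $\partial W$. So $L$ is a compact subset of the connected manifold $W$, and $W\setminus L$ is disconnected. By duality \cite[Section 6.2]{Spa},
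$$\check H^{n-1}(L;\IZ_2)\cong H_1(W,W\setminus L;\IZ_2)\ne0.$$
By Theorem~\ref{t:cycle}, $f{\restriction}L$ is a homeomorphism onto $S$. As before, it follows that $f(W)=Y'$ and that $f^{-1}$ is continuous on $Y'$. By Lemma~\ref{l:inverse}(2), the map $f:W\to Y'$ is a homeomorphism. This is impossible, since $W$ meets $\Sigma$.
\end{proof}

\begin{theorem}\label{t:homog}
Let $X$ be a homogeneous continuum with $\dim X\ge n$, and let $Y$ be a connected $n$-manifold. Every Darboux injection $f:X\to Y$ is a homeomorphism onto $Y$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:section} and Lemma~\ref{l:inverse}(1), some open subset of $X$ has a component homeomorphic to $\IR^n$. By homogeneity, such components cover $X$.

Let $X^*$ be the set $X$ with the metric
$$d^*(x,x')=\inf\{\operatorname{diam}C:C\subset X\text{ is connected and }x,x'\in C\}.$$
Components of open subsets of $X$ are open in $X^*$. On a locally connected subspace of $X$ the two topologies agree. Hence every non-empty open subset of $X^*$ contains an $n$-cell of $X$. By Theorem~\ref{t:section}, its image has non-empty interior in $Y$.

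Since $f$ is injective and $Y$ is separable, every disjoint family of open subsets of $X^*$ is countable. So the metric space $X^*$ is separable, and $X$ is a countable union of $n$-cells. By the Baire Theorem, one of these cells has non-empty interior in $X$. By homogeneity, $X$ is a compact $n$-manifold. Then $\check H^n(X;\IZ_2)\ne0$ and Theorem~\ref{t:cycle} applies.
\end{proof}

In particular, the least $n$ for which a homogeneous continuum of finite dimension $m\ge1$ admits a Darboux injection into $\IR^n$ is exactly $m+1$.

\section{Darboux injections of proper subcompacta and polyhedra}\label{s:poly}

In this section we complete the proof of Theorem~\ref{t:answer}. We begin by perturbing an inclusion.

\begin{proposition}\label{p:pinch}
Let $Y$ be a connected $n$-manifold with $n\ge2$, and let $X\subsetneq Y$ be an infinite compact set. There is a discontinuous Darboux injection $X\to Y$.
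\end{proposition}

\begin{proof}
The set $X'$ of non-isolated points of $X$ is a non-empty proper closed subset of $Y$. Working in a chart around one of its boundary points, choose a ball $B$ that misses $X'$ and has a point $x\in X'$ on its boundary. Put $Z=Y\setminus B$. Near $x$ the set $Z$ is a topological half-space. So we can identify a neighborhood $O$ of $x$ with $\IR^{n-1}\times\IR$ in such a way that $x=0$ and $Z\cap O=\{(u,t):\|u\|\le t\}$.

Let $Z_\tau=\{(u,t):\|u\|\le t\le\tau\}$. Fix a unit vector $v\in\IR^{n-1}$ and a number $\lambda\in[-1,1]$. Define $h:Z\to Y$ to be the identity outside $Z_1$, and put
$$h(x)=(\lambda v,0),\qquad h(u,t)=\big(u+(1-t)\sin(1/t)\,v,\ t\big)\quad\text{for }0<t\le1.$$
The map $h$ is injective, and it is continuous on $Z\setminus\{x\}$.

Suppose that $C\subset Z$ is connected and $h(C)$ is not. Then $x\in C$, and $h(C)$ has a non-empty closed-and-open subset $Q$ not containing $h(x)$. The set $A=h^{-1}(Q)$ is closed-and-open in $C\setminus\{x\}$. For every sufficiently small $\tau>0$ it contains a point $(u,\tau)$, since otherwise $A\setminus Z_\tau$ would be a non-empty proper closed-and-open subset of $C$. As $\|u\|\le\tau$, the closure of $Q$ contains $(\lambda v,0)=h(x)$. This contradiction shows that $h$ is Darboux.

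The set $X\cap B$ consists of countably many isolated points of $X$. Extend $h{\restriction}(X\cap Z)$ to $X$ by sending them injectively into $\{(u,t):t<0\}$. The result is a Darboux injection, because nondegenerate connected subsets of $X$ lie in $X'\subset Z$. The maps obtained for two values of $\lambda$ differ only at the non-isolated point $x$. So one of them is discontinuous.
\end{proof}

Now we turn to polyhedra. An {\em elementary collapse} of a finite simplicial complex removes an open simplex together with an open facet of it that is a proper face of no other simplex. A complex {\em collapses} onto a subcomplex if the latter is reached by a finite sequence of elementary collapses.

\begin{theorem}\label{t:collapse}
Let $n\ge2$. If a finite simplicial complex $X$ of dimension $\le n$ collapses onto a subcomplex of dimension $<n$, then $X$ admits a Darboux injection into $\IR^n$.
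\end{theorem}

Let $H=\{(u,t)\in\IR^{n-1}\times\IR:\|u\|\le1,\ t\ge0\}$, and let $H_t$ be its cross-section at height $t$. The set $H$ is homeomorphic to a closed half-space. The simplices of $X$ will be placed in thin copies of $H$ supplied by the following lemma.

\begin{lemma}\label{l:ribbon}
Let $O\subset\IR^n$ be a bounded open set homeomorphic to $\IR^n$, where $n\ge2$. There is an embedding $\rho:H\to O$ such that
\begin{enumerate}
\item $O'=O\setminus\rho(H)$ is open and homeomorphic to $\IR^n$;
\item every neighborhood of every point of $\partial O$ contains $\rho(H_t)$ for arbitrarily large $t$;
\item $\partial O\cup\rho(\partial H)\subset\partial O'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a homeomorphism $\psi:\IR^n\to O$. Choose points $z_j\in O$ that accumulate at every point of $\partial O$, such that the numbers $t_j=\|\psi^{-1}(z_j)\|$ increase strictly to infinity. We may assume that $\psi(0,t_j)=z_j$. To arrange this, precompose $\psi$ with a homeomorphism $x\mapsto A(\|x\|)x$ for a suitable path $A:[0,\infty)\to SO(n)$.

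Put $\rho(u,t)=\psi(w(t)u,t)$, where the continuous function $w:\IR\to(0,\infty)$ is so small that $\operatorname{diam}\rho(H_{t_j})<1/j$. Then (2) holds. The same formula maps $\IR^n\setminus H\cong\IR^n$ homeomorphically onto $O'$. This gives (1) and the inclusion $\rho(\partial H)\subset\partial O'$. Each $H_t$ meets $\partial H$, so (2) shows that $\partial O$ lies in the closure of $\rho(\partial H)$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:collapse}]
Build the subcomplex one simplex at a time and then reverse the collapses. We obtain subcomplexes $\emptyset=X_0\subset X_1\subset\dots\subset X_m=X$ such that each set $N_i=X_i\setminus X_{i-1}$ is either an open simplex of dimension $<n$, or the union of an open $n$-simplex and one of its open facets. Let $Z_i$ be the $(n-1)$-skeleton of $X_i$. In both cases we can identify $N_i$ with a closed subset of $H$ so that $N_i\cap Z_i\subset\partial H$.

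Let $O_0$ be an open ball in $\IR^n$. Apply Lemma~\ref{l:ribbon} repeatedly to get embeddings $\rho_i:H\to O_{i-1}$, where $O_i=O_{i-1}\setminus\rho_i(H)$. Define $f=\rho_i$ on $N_i$. The map $f$ is injective, its restriction to each $N_i$ is continuous, and $f(Z_i)\subset\partial O_i$ by Lemma~\ref{l:ribbon}(3).

Suppose that $C\subset X$ is connected and that $f(C)$ is split into two non-empty closed-and-open parts. Color the points of $C$ red and blue accordingly. The coloring is locally constant on each set $C\cap N_j$.

\begin{claim}\label{cl:color}
Let $A$ be a non-empty open subset of $C$ that has a single color and is a closed subset of $C\cap N_j$. Then $C\cap Z_{j-1}$ is non-empty, and all its points have the color of $A$.
\end{claim}

\begin{proof}
Both colors occur in $C$, so $A\ne C$. Since $C$ is connected, $A$ has a limit point in $C\setminus A$. This point lies in $\overline{N_j}\setminus N_j\subset Z_{j-1}$.

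Let $t$ exceed the height of some point of $A$. The points of $N_j$ of height $\le t$ form a compact set. If $A$ missed $H_t$, then the points of $A$ of height $<t$ would form a non-empty proper closed-and-open subset of $C$. So $A$ meets $H_t$ for all large $t$. By Lemma~\ref{l:ribbon}(2),
$$f(Z_{j-1})\subset\partial O_{j-1}\subset\overline{f(A)}.$$
The claim follows, because both parts of $f(C)$ are closed in $f(C)$.
\end{proof}

Take the largest $i$ such that $C$ meets $N_i$. The set $N_i$ is open in $X_i\supset C$. So Claim~\ref{cl:color} applies to each non-empty color class of $C\cap N_i$. It follows that all points of $C\cap(N_i\cup Z_{i-1})$ have one color, say red.

The blue points therefore lie in open $n$-simplices, and these are open in $X$. Choose $j<i$ such that the set $A$ of blue points of $C\cap N_j$ is non-empty. Then $A$ is open in $C$. By Claim~\ref{cl:color}, the set $C\cap Z_{j-1}\subset C\cap Z_{i-1}$ contains a blue point. This contradiction shows that $f$ is Darboux.
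\end{proof}

For surfaces the converse holds, with the obvious exception.

\begin{theorem}\label{t:surface}
Let $X$ be a finite $2$-dimensional simplicial complex that does not collapse onto a subcomplex of dimension $\le1$, and let $Y$ be a connected $2$-manifold. Every Darboux injection $f:X\to Y$ is a homeomorphism onto $Y$.
\end{theorem}

\begin{proof}
Collapse triangles as long as possible. Some triangles remain, and each edge of a remaining triangle lies in at least two of them. Take two copies $\sigma'$ and $\sigma''$ of every remaining triangle $\sigma$. If $\sigma_1,\dots,\sigma_d$ are the remaining triangles containing a given edge, glue $\sigma_k'$ to $\sigma_{k+1}''$ along that edge, with indices modulo $d$.

Every edge of every copy is glued exactly once, so the result is a closed surface. Let $M$ be one of its components and $q:M\to X$ the natural map. This map is continuous and finite-to-one. Since always $d\ge2$, it is locally injective away from the vertices. The composition $h=f\circ q$ is Darboux.

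Let $F\subset Y$ be the image of the vertex set of $X$, and take a convergent sequence $y_k\to y$ with $y\notin F$. Let $S$ be the circle given by Lemma~\ref{l:sphere} for $E=h(M)$. By Lemma~\ref{l:sep}, the surface $M$ has a closed separator $L\subset h^{-1}(S)$. A compact set whose components are arcs or points cannot separate a connected closed surface \cite[Proposition 4.3]{BB}. So some component $K$ of $L$ is neither an arc nor a point.

By Theorem~\ref{t:BB}, the map $f$ embeds the continuum $q(K)$ into $S$. As $K$ contains no vertices, the map $h{\restriction}K:K\to S$ is continuous and locally injective. Thus each point of $K$ has arbitrarily small neighborhoods in $K$ with at most two boundary points. A nondegenerate continuum with this property is an arc or a simple closed curve \cite[Chapter IX]{Nad}. So $K$ is a simple closed curve. A locally injective continuous map between circles is surjective. Hence $f$ maps $q(K)$ homeomorphically onto $S$.

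It follows that $f$ is surjective and that $g=f^{-1}$ is continuous on $Y\setminus F$. Now let $y\in F$, let $y_k\to y$ with $y_k\ne y$, and let $x$ be a cluster point of the sequence $g(y_k)$. For every small ball $B\ni y$, the point $x$ lies in the closure of the connected set $g(B\setminus\{y\})$. By Lemma~\ref{l:closure}, $f(x)\in\overline B$. Therefore $x=g(y)$. Since $X$ is compact, $g$ is continuous at $y$. By Lemma~\ref{l:inverse}(2), $f$ is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:answer}]
Statement (2) is Theorem~\ref{t:cycle}. If $X$ is homeomorphic to $Y$, then $\check H^n(X;\IZ_2)\ne0$, so all Darboux injections $X\to Y$ are continuous. Suppose that $X$ is not homeomorphic to $Y$ and admits a Darboux injection into $Y$. Either this injection is discontinuous, or it embeds $X$ as a proper subset of $Y$. In the latter case Proposition~\ref{p:pinch} provides a discontinuous one. This proves the first assertion.

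If $\dim X<n$, then the first assertion and Theorem~\ref{t:main}(1) give a discontinuous Darboux injection. Let $\dim X\ge n$. If $X$ contains no $n$-cell, there is no Darboux injection at all, by Theorem~\ref{t:section}. If $X$ is a homogeneous continuum, there is no discontinuous one, by Theorem~\ref{t:homog}. This proves (1).

In (3), the condition is necessary by Proposition~\ref{p:dim} and Theorem~\ref{t:surface}. If it holds, then $X$ admits a Darboux injection into $Y$ by Theorem~\ref{t:collapse}. Moreover, $H_2(X;\IZ_2)=0$, so the compactum $X$ is not homeomorphic to $Y$. The first assertion now gives a discontinuous Darboux injection.
\end{proof}

\end{document}
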